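\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}[1]{\mathbf{1}[#1]}
\newcommand{\cL}{\mathtt{L}}
\newcommand{\cO}{\mathtt{O}}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}

\title{A Learning Equilibrium for Budgeted First-Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Advertisers with budgets delegate their bidding to learning algorithms. An advertiser who knows which algorithm her competitors use, however, may profit by using a different one. Algorithms that are approximate best responses to themselves are known for large markets, and for bidders who value all items equally.

We give such an algorithm for sequential first-price auctions with any number $n$ of bidders, any budgets, and any independent value distributions on $[0,1]$. It uses only the horizon $T$, the bidder's own budget and realized values, and whether she won each round. When everyone runs it, no bidder can gain more than $O(n\sqrt T\log T)$ by deviating, even if she knows all budgets and distributions. Against arbitrary colluding competitors, the algorithm secures the largest value that can be guaranteed, up to $O(\sqrt T\log T)$, and it has a corresponding guarantee in every time interval. We also prove two limits. No algorithm with vanishing regret against stationary competition has this equilibrium property, and no algorithm at all has it for correlated values.
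\end{abstract}

\section{Introduction}

A platform that recommends a bidding algorithm would like its bidders to have no reason to abandon it. This requires the algorithms themselves to be in equilibrium, whatever the unknown parameters of the market turn out to be. Brafman and Tennenholtz \cite{BT04} call such a profile a \emph{learning equilibrium}. Low regret does not ensure it, because a strategic opponent can steer a no-regret learner \cite{BMSW18,DSS19}.

For auctions with budgets, approximate learning equilibria are known in two settings. Balseiro and Gur \cite{BG19} obtain one in large markets, where a single bidder has little influence. Fikioris, Kleinberg, Kolumbus, Mansour, and Tardos \cite{FKKMT26} obtain one in markets of any size, provided that every bidder only counts her wins. Their algorithm guarantees a number of wins proportional to its budget. These guarantees account for all the items, so nothing is left for a deviator.

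This argument breaks down when items have different values. A bidder now cares which items she wins, the game is no longer constant-sum, and a deviator may gain without harming anyone. Subsequent work for general values bounds what a deviator gets by a Stackelberg value \cite{FST26a,FST26b}, or determines what an informed bidder can guarantee \cite{Cso26}. Neither gives an algorithm that is a best response to itself in an unknown market. We construct one for first-price auctions.

\subsection{Our Results}

Agent $i$ has budget $\rho_iT$, budget share $\alpha_i=\rho_i/\sum_j\rho_j$, and value distribution $F_i$. Our algorithm, \emph{Rank Pacing}, is not told $n$, $\alpha_i$, or any distribution, including $F_i$. It never sees a competing bid. All constants in our $O(\cdot)$ bounds for the algorithm are absolute.

\paragraph{Equilibrium}
Our main result is that Rank Pacing, run by all agents, is an $O(n\sqrt T\log T)$-equilibrium for all budgets and all independent value distributions (Theorem~\ref{thm:eq}). The same theorem applies to agents who care about their payments: against Rank Pacing, any strategy is matched by Rank Pacing with a suitable budget (Corollary~\ref{cor:spend}).

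\paragraph{Algorithm against an Optimizer}
However the others bid within their budgets, an agent who runs Rank Pacing gets expected value at least $V_i(\alpha_i)T-O(\sqrt T\log T)$, where
\begin{equation}\label{eq:floor}
V_i(\alpha)=\alpha\int_0^1\bigl(1-F_i(v)^{1/\alpha}\bigr)\,dv .
\end{equation}
This is the \emph{fair floor} of Cs\'oka \cite{Cso25,Cso26}, the most that even a fully informed agent can guarantee per round. We prove a stronger statement that holds with high probability in every interval, in terms of what the competitors spent in that interval (Theorem~\ref{thm:adv}).

\paragraph{Outcome of self-play}
When all agents run the algorithm, almost every item goes to the agent with the largest $\bar q_i^{\,1/\alpha_i}$, where $\bar q_i$ is the quantile of her value. In every interval, the numbers of wins are proportional to the budgets up to $O(n\sqrt T\log T)$ (Theorem~\ref{thm:time}).

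\paragraph{Limits}
Rank Pacing is not a no-regret algorithm, and this is unavoidable. Even with constant values, algorithms with vanishing regret against stationary competition allow a deviation that gains $\Omega(T)$ (Theorem~\ref{thm:regret}). So no strengthening of regret, such as a budgeted form of swap regret, can give a learning equilibrium. Independence cannot be dropped either: if values may be correlated across agents, no learning equilibrium exists (Theorem~\ref{thm:corr}).

\subsection{Our Techniques}

If each agent only protects her value, there is in general surplus left for a deviator. We have each agent protect more. For \emph{every} threshold $r$, she secures about $\alpha(1-r^{1/\alpha})T$ wins among the rounds where her quantile exceeds $r$. At the thresholds $r_i=\theta^{\alpha_i}$ these claims add up to $(1-\theta)T$. That is exactly the expected number of rounds in which some agent is above her threshold, so the claims make one of Border's inequalities \cite{Bor91} tight. A deviator is thus held to her own claim at every threshold, and hence for every value distribution.

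The main work is to secure all these claims at once, without knowing the share or seeing what the others pay. We use bid functions $\beta$ for which the derivative of $q\beta(q)$ has two roles. On a loss, it is a conservative estimate of the winner's payment. It also satisfies an exact linear identity with the agent's own payment and her shortfall in wins at the various thresholds. The identity is the orthogonality condition of Blackwell approachability \cite{Bla56}, and we exploit it with multiplicative weights and fixed-share mixing \cite{HW98}. Neither the bids nor the estimates are bounded by constants. We control them by a second-order analysis and by a scale that grows with the competitors' estimated spending.

\subsection{Related Work}

\paragraph{Learning and Manipulability with Budgets}
The starting point of this paper is \cite{FKKMT26}. For constant values, its bounds are sharper than ours, and its guarantee against an optimizer also covers second-price auctions. Fikioris, Sivan, and Tardos show that a pacing controller in auctions \cite{FST26a}, and a calibrated learner in general games \cite{FST26b}, hold an optimizer to a budgeted Stackelberg value. This can be more than the optimizer would get by running the learner's algorithm. Learning equilibria in auctions without budgets are studied in \cite{AMT06}.

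\paragraph{Robust Guarantees with Artificial Currency}
The closest result for general values is due to Cs\'oka. He introduced the benchmark \eqref{eq:floor} and the weighted-quantile allocation that attains it \cite{Cso25}. He then showed that it is the asymptotic maximin value of the repeated first-price auction \cite{Cso26}. His strategy uses the agent's distribution and her current share of the remaining money, and it secures the floor for that distribution in expectation. For identical agents these guarantees sum to the optimal welfare, so they already form an approximate equilibrium. For heterogeneous agents they leave slack. Monotone bid functions that make the opponent indifferent, which underlie our identity, are also central to his work. New here are the simultaneous guarantee at all thresholds and in all intervals, its attainment from win/loss feedback in an unknown market, and the resulting equilibrium.

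Lin et al.\ \cite{LBFT25,LFBT25} design mechanisms in which robust strategies form an approximate equilibrium, guaranteeing fractions $1/2$ and $5/(3e)$ of an agent's ideal utility. Our equilibrium has the optimal fraction $1-1/e$, in the ordinary first-price auction. Border's theorem is used in this setting in \cite{LBFT25}. The principle that individual guarantees which exhaust the feasible set yield an equilibrium appears in \cite{JS07,CPR25}.

\section{Definitions and Learning Algorithm}\label{sec:def}

There are $n\ge2$ agents and $T$ rounds. Agent $i$ has budget $\rho_iT>0$. Her values $v_i^{(t)}\in[0,1]$ are drawn from $F_i$, independently across rounds and agents. In each round the agents bid simultaneously, each at most her remaining budget. A highest bidder wins and pays her bid. Ties are broken by any rule that does not see the values. Each agent maximizes the expected total value of the items she wins.

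A strategy may use all budgets and distributions, all past bids and outcomes, and the agent's own values, even future ones. It may not use the realized values of other agents. A profile is an \emph{$\varepsilon$-equilibrium} if no agent can gain more than $\varepsilon$ by changing her strategy.

Logarithms are natural. To fix constants we assume $T\ge10^5$, and we write
\[
\eta=1/\sqrt T,\qquad \Delta=\sqrt T\log T\le T/24,\qquad
\varphi(r,k)=\int_r^1q^k\,dq=\frac{1-r^{k+1}}{k+1}
\]
for $r\in[0,1]$ and $k\ge0$. The function $\varphi$ is $1$-Lipschitz in $r$. It is convex and nonincreasing in $k$, with $|\partial\varphi/\partial k|\le(1+k)^{-2}$. Since $V_i(\alpha)=\int_0^1\varphi(F_i(v),1/\alpha-1)\,dv$, the floor is nondecreasing in $\alpha$. We set $V_i(0)=0$.

\subsection{Quantiles and ranks}

Fix an agent and drop her index. In round $t$ she draws independent uniform variables $\zeta^{(t)},\xi^{(t)}\in(0,1)$. Her \emph{quantile} is
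\[
\bar q^{(t)}=(1-\zeta^{(t)})F(v^{(t)}-)+\zeta^{(t)}F(v^{(t)}).
\]
The quantiles are independent and uniform. For each fixed $v$, almost surely $v^{(t)}>v$ if and only if $\bar q^{(t)}>F(v)$. So if $\bar W(r)$ counts the rounds she wins with $\bar q^{(t)}>r$, then
\begin{equation}\label{eq:layers}
\text{her expected total value}=\int_0^1\E\bigl[\bar W(F(v))\bigr]\,dv .
\end{equation}

She cannot compute quantiles without knowing $F$. Let $j^{(t)}\in[t]$ be the position of $(v^{(t)},\zeta^{(t)})$ among her first $t$ such pairs, in increasing lexicographic order. Her \emph{rank} is $q^{(t)}=(j^{(t)}-\xi^{(t)})/t$. The next lemma is proved in Appendix~\ref{app:rank}.

\begin{lemma}\label{lem:rank}
The ranks are independent and uniform on $(0,1)$. For each $r$, the expected number of rounds with $\one{q^{(t)}>r}\ne\one{\bar q^{(t)}>r}$ is at most $\sqrt T$.
\end{lemma}

\subsection{Learning Algorithm}

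For $r\in[0,1)$, $k>0$, and $q\in(0,1]$, define
\[
b_{r,k}(q)=\one{q>r}\,\frac{1-(r/q)^{k+1}}{k+1},
\qquad
d_{r,k}(q)=\one{q>r}-k\,b_{r,k}(q)\in[0,1].
\]
The function $b_{r,k}$ is continuous and nondecreasing. For $q>r$, both $d_{r,k}(q)$ and the derivative of $q\,b_{r,k}(q)$ equal $(1+k(r/q)^{k+1})/(k+1)$. Therefore
\begin{equation}\label{eq:primitive}
\int_0^q d_{r,k}(s)\,ds=q\,b_{r,k}(q),
\qquad\text{and in particular}\qquad
\int_0^1d_{r,k}(s)\,ds=\varphi(r,k).
\end{equation}

Let $N=\lceil\sqrt T\rceil$ and $R=\{0,1/N,\dots,(N-1)/N\}$. The algorithm keeps a weight $a(c)$ for each $c\in R\cup\{\cL,\cO\}$, and a scale $H$. It measures money in units of $\sigma=\rho T/(T+6\Delta)$.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Rank Pacing.} Start with all weights and $H$ equal to $1$. In each round, if $H>T$, bid $0$ and change nothing. Otherwise the round is \emph{active}:
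\begin{enumerate}
\item Set $A=\sum_c a(c)$, \ $\lambda=a(\cL)+\eta A$, \ $\mu=a(\cO)+\eta A$, \ and $k=H\lambda/\mu$.
\item Compute the current rank $q$ and bid $\sigma\beta(q)$, where $\beta=\frac H\mu\sum_{r\in R}a(r)\,b_{r,k}$.
\item Observe the win indicator $x\in\{0,1\}$ and set
\[
p=x\beta(q),\qquad u=\frac{1-x}{\mu}\sum_{r\in R}a(r)\,d_{r,k}(q),\qquad
g(r)=d_{r,k}(q)-x\one{q>r}.
\]
\item Define the factors
\[
f(r)=1+\eta g(r),\qquad f(\cL)=e^{\eta(p-1)},\qquad f(\cO)=\frac{e^{\eta k/H}}{1+\eta u}.
\]
Update $a(c)\gets a(c)f(c)+A/T^2$ for every $c$, and $H\gets H(1+u/T)$.
\end{enumerate}
\end{minipage}}
\end{center}

Here $k$ is the agent's current guess for the ratio of her competitors' spending to her own, $p$ is her payment, and $Hu$ estimates theirs. The weight $a(r)$ grows when she wins too rarely above rank $r$. The weight $a(\cL)$ grows when she overspends, and $a(\cO)$ grows when her guess is too high. A superscript $(t)$ denotes the value of a variable in round $t$, before the update.

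Our first property of the algorithm is deterministic: none of these errors can accumulate over any interval.

\begin{lemma}\label{lem:weights}
For every sequence of ranks and win indicators, $0\le\eta u\le1$ in every active round, and
\[
\sum_{t\in I}\log f^{(t)}(c)\le6\log T
\]
for every $c$ and every interval $I$ of active rounds.
\end{lemma}

\begin{proof}
Fix an active round and let $\kappa=k/H=\lambda/\mu$. If $x=0$, then $g(r)=d_{r,k}(q)$, so $\sum_ra(r)g(r)=\mu u$, while $p=0$. If $x=1$, then $g(r)=-kb_{r,k}(q)$, so $\sum_ra(r)g(r)=-\lambda p$, while $u=0$. In both cases
\begin{equation}\label{eq:identity}
\sum_{r\in R}a(r)g(r)+\lambda(p-1)+\mu(\kappa-u)=0 .
\end{equation}

From $b_{r,k}\le1/k$ and $d_{r,k}\le1$ we get $p\le A/\lambda$ and $u\le A/\mu$. Also $a(\cO)\kappa=a(\cO)\frac{a(\cL)+\eta A}{a(\cO)+\eta A}\le a(\cL)+a(\cO)$. Thus
\begin{equation}\label{eq:sizes}
\eta p\le1,\quad\eta u\le1,\quad\eta\kappa\le1+\eta,
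\qquad
a(\cL)p\le A,\quad a(\cO)u\le A,\quad a(\cO)\kappa\le A .
\end{equation}
We use $e^s\le1+s+s^2$ for $s\le3/2$. It gives $f(\cL)\le1+\eta(p-1)+\eta^2(p^2+1)$. For $s=\eta\kappa-\log(1+\eta u)$ we have $s\le\eta(\kappa-u)+\eta^2u^2/2$ and $s^2\le\eta^2(\kappa^2+u^2)$. Hence $f(\cO)\le1+\eta(\kappa-u)+\eta^2(\kappa^2+\frac32u^2)$. Summing,
\begin{align*}
\sum_ca(c)f(c)\le A&+\eta\Bigl[\sum_ra(r)g(r)+a(\cL)(p-1)+a(\cO)(\kappa-u)\Bigr]\\
&+\eta^2\Bigl[a(\cL)(p^2+1)+a(\cO)\bigl(\kappa^2+\tfrac32u^2\bigr)\Bigr].
\end{align*}
By \eqref{eq:identity}, the first bracket equals $-\eta A(p-1+\kappa-u)$. By \eqref{eq:sizes}, the second is at most $A(p+1+\kappa+\frac32u)$. The terms in $p$ and $\kappa$ cancel. There are at most $T$ weights, so the additive part of the update contributes at most $A/T$. It follows that
\[
\frac{A^{(t+1)}}{A^{(t)}}\le1+\frac{3+3u^{(t)}}T\le e^{3/T}\Bigl(\frac{H^{(t+1)}}{H^{(t)}}\Bigr)^3 .
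\]

Now let $I=[t_1,t_2]$ and $t_0=\max\{1,t_1-1\}$. The additive update, or the initialization, gives $a^{(t_1)}(c)\ge A^{(t_0)}/T^2$. Since round $t_2$ is active, $H^{(t_2+1)}\le2T$. Therefore
\[
\prod_{t\in I}f^{(t)}(c)\le\frac{a^{(t_2+1)}(c)}{a^{(t_1)}(c)}
\le T^2\,\frac{A^{(t_2+1)}}{A^{(t_0)}}\le T^2e^3(2T)^3\le T^6 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:budget}
Rank Pacing spends at most $\rho(|I|+6\Delta)$ in any interval $I$, and it never bids more than its remaining budget.
\end{corollary}

\begin{proof}
The active rounds form a prefix, and nothing is spent afterwards. By Lemma~\ref{lem:weights} with $c=\cL$, the spending in $I$ is at most $\sigma(|I|+6\Delta)$. This is at most both $\rho(|I|+6\Delta)$ and $\rho T$. The bound holds for every sequence of outcomes, including those in which the current bid wins.
\end{proof}

\section{Rank Pacing against an Optimizer}\label{sec:adv}

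In this section one agent, the \emph{Learner}, runs Rank Pacing with budget $\rho T$. The others pool their information and money and act as one \emph{Optimizer}. Let $S_I$ be the Optimizer's realized spending in an interval $I$, and let $S=S_{[T]}$. Let $W_I(r)$ count the rounds of $I$ that the Learner wins with rank above $r$.

\begin{theorem}\label{thm:adv}
Against any Optimizer, with probability at least $1-T^{-2}$, every interval $I\subseteq[T]$ and every $r\in[0,1]$ satisfy
\[
W_I(r)\ge|I|\,\varphi(r,k_I)-9\Delta,
\qquad\text{where}\qquad
k_I=\frac{S_I}{\rho|I|}+\frac{46\Delta}{|I|}\Bigl(1+\frac S{\rho T}\Bigr).
\]
\end{theorem}

We first relate the Learner's estimate $Hu$ to what the Optimizer really pays. Let $\sigma z^{(t)}$ be the Optimizer's highest bid in round $t$. His payment is $\sigma y^{(t)}$, where $y^{(t)}=(1-x^{(t)})z^{(t)}$. Let $\E_t$ denote expectation given the Learner's earlier ranks and all the values and randomness of the Optimizer and the tie-breaking rule. This information determines the Learner's weights, $H^{(t)}$, and $z^{(t)}$. By Lemma~\ref{lem:rank}, it leaves $q^{(t)}$ uniform.

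The next lemma gives a one-sided tail bound that does not depend on the variance of the estimate, much as in implicit exploration for bandits \cite{Neu15}.

\begin{lemma}\label{lem:estimate}
In every active round, $\E_t\bigl[(1+\eta u)\,e^{-\eta y/H}\bigr]\le1$.
\end{lemma}

\begin{proof}
Let $D=\frac H\mu\sum_ra(r)d_{r,k}$, so that $Hu=(1-x)D(q)$. By \eqref{eq:primitive}, $\int_0^qD=q\beta(q)$. We have
\[
(1+\eta u)\,e^{-\eta y/H}\le\frac{H+\eta Hu}{H+\eta y}
=1+\frac{\eta}{H+\eta z}\,(1-x)\bigl(D(q)-z\bigr).
\]
It suffices to show that $\E_t[(1-x)(D(q)-z)]\le0$. Since $\beta$ is continuous and nondecreasing, the ranks split into three intervals, some possibly empty. Where $\beta>z$, we have $x=1$. Where $\beta=z$, we have $D=(q\beta)'=z$ almost everywhere. The set where $\beta<z$, if nonempty, has endpoints $0$ and some $q^*$. There $x=0$, and the contribution is $\int_0^{q^*}(D-z)=q^*(\beta(q^*)-z)\le0$.
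\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
We claim that with probability at least $1-T^{-2}$, every interval $I$ of active rounds and every $r\in R$ satisfy
\begin{align}
\sum_{t\in I}\Bigl(\log(1+\eta u^{(t)})-\frac{\eta y^{(t)}}{H^{(t)}}\Bigr)&\le4\log T,\label{eq:event1}\\
\sum_{t\in I}\Bigl(\varphi(r,k^{(t)})-d_{r,k^{(t)}}(q^{(t)})\Bigr)&\le\Delta .\label{eq:event2}
\end{align}
To see this, fix any interval and set the summands of inactive rounds to zero. By Lemma~\ref{lem:estimate} and Markov's inequality, \eqref{eq:event1} fails with probability at most $T^{-4}$. By \eqref{eq:primitive}, the summands in \eqref{eq:event2} are martingale differences, each with range of length at most $1$. By the Azuma--Hoeffding inequality, \eqref{eq:event2} fails with probability at most $T^{-2\log T}$. A union bound over the $T(T+1)/2$ intervals and the $N$ thresholds proves the claim. From now on we assume that this event holds.

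We use summation by parts in the following form. Suppose that a sequence $c^{(t)}$ has sum at most $B\ge0$ on every subinterval of $I$. Then $\sum_{t\in I}H^{(t)}c^{(t)}\le BH^*$, where $H^*$ is the final value of $H$. This holds because $H^{(t)}$ is nondecreasing, so on $I$ it is a nonnegative combination of indicators of suffixes, with total weight at most $H^*$.

\emph{The scale is not too large.}
Apply summation by parts to \eqref{eq:event1} over all active rounds. Since $\log(1+\eta u)\ge\eta u/2$ and $\sum_tH^{(t)}u^{(t)}=T(H^*-1)$, we get
\[
\frac{\eta T}2(H^*-1)\le\frac{\eta S}\sigma+4H^*\log T,
\qquad\text{that is,}\qquad
H^*\le1+\frac{2S}{\sigma T}+\frac{8\Delta}TH^* .
\]
From $\Delta\le T/24$ we have $8\Delta/T\le1/3$ and $\rho/\sigma\le5/4$. Hence
\begin{equation}\label{eq:scale}
H^*\le4\Bigl(1+\frac S{\rho T}\Bigr).
\end{equation}
If some round is inactive, then $H^*>T$, and \eqref{eq:scale} gives $k_I\ge\Delta$ for every $I$. In that case $|I|\varphi(r,k_I)\le T/\Delta\le\Delta$, and the theorem is trivial. So assume that all rounds are active.

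\emph{The guesses are not too large.}
Adding \eqref{eq:event1} to Lemma~\ref{lem:weights} with $c=\cO$ shows that $\sum_{t\in I}(k^{(t)}-y^{(t)})/H^{(t)}\le10\Delta$ for every interval $I$. Summation by parts and \eqref{eq:scale} give
\begin{equation}\label{eq:guess}
\sum_{t\in I}k^{(t)}\le\frac{S_I}\sigma+10\Delta H^*
\le\frac{S_I}\rho+6\Delta\frac S{\rho T}+40\Delta\Bigl(1+\frac S{\rho T}\Bigr)\le|I|\,k_I .
\end{equation}

\emph{The Learner wins enough for her guesses.}
Fix $r\in R$. Since $|g(r)|\le1$, we have $\log f(r)\ge\eta g(r)-\eta^2$. Lemma~\ref{lem:weights} then gives $\sum_{t\in I}g^{(t)}(r)\le6\Delta+\eta T\le7\Delta$. By \eqref{eq:event2}, Jensen's inequality, and \eqref{eq:guess},
\[
W_I(r)=\sum_{t\in I}\bigl(d_{r,k^{(t)}}(q^{(t)})-g^{(t)}(r)\bigr)
\ge\sum_{t\in I}\varphi(r,k^{(t)})-8\Delta\ge|I|\,\varphi(r,k_I)-8\Delta .
\]
This bound also holds for $r=1$. For any other $r$, round up to a multiple of $1/N$. This does not increase $W_I$, and it lowers the right-hand side by at most $T/N\le\Delta$.
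\end{proof}

The rest of the paper uses the theorem in the following two forms.

\begin{corollary}\label{cor:floor}\leavevmode
\begin{enumerate}
\item[(a)] On the event of Theorem~\ref{thm:adv}, suppose that $S\le K\rho T$ and $S_I\le K\rho(|I|+6\Delta)$. Then $W_I(r)\ge|I|\varphi(r,K)-61\Delta$ for all $r$.
\item[(b)] Suppose that $\E[S]\le(1/\alpha-1)\rho T$ for some $\alpha\in(0,1]$. Then $\E[\bar W(r)]\ge\alpha(1-r^{1/\alpha})T-62\Delta$ for all $r$, and the Learner's expected value is at least $V(\alpha)T-62\Delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $k_I\le K+52\Delta(1+K)/|I|$. The claim follows from $|\partial\varphi/\partial k|\le(1+K)^{-2}$ for $k\ge K$.

For (b), apply (a) with $I=[T]$ and the realized $K=S/(\rho T)$. By Jensen's inequality, $\E[W_{[T]}(r)]\ge T\varphi(r,1/\alpha-1)-61\Delta-1/T$. By Lemma~\ref{lem:rank}, passing from ranks to quantiles loses at most $\sqrt T$ more. The bound on the value follows from \eqref{eq:layers}.
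\end{proof}

\section{Equilibrium and Discrepancy with Multiple Learners}\label{sec:multi}

We now show that the guarantees of the other agents leave a deviator almost no room to gain.

\begin{theorem}\label{thm:eq}
Suppose that all agents other than $i$ run Rank Pacing. If agent $i$ uses any strategy, and her expected total payment is $yT$, then her expected value is at most
\[
V_i\Bigl(\frac y{y+\sum_{j\ne i}\rho_j}\Bigr)T+62(n-1)\Delta .
\]
Consequently, for all budgets and all independent value distributions, the profile in which every agent runs Rank Pacing is a $62n\sqrt T\log T$-equilibrium.
\end{theorem}

\begin{proof}
Let $M=y+\sum_{j\ne i}\rho_j$. Define shares $\gamma_i=y/M$ and $\gamma_j=\rho_j/M$ for $j\ne i$. The competitors of an agent $j\ne i$ spend at most $(M-\rho_j)T$ in expectation, so Corollary~\ref{cor:floor}(b) applies to her with $\alpha=\gamma_j$. For every $\theta\in[0,1]$ it gives
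\begin{equation}\label{eq:others}
\E\bigl[\bar W_j(\theta^{\gamma_j})\bigr]\ge\gamma_j(1-\theta)T-62\Delta .
\end{equation}
If $y=0$, take $\theta=0$. The others then win at least $T-62(n-1)\Delta$ rounds in expectation, and the bound follows.

Suppose $y>0$. The agents' quantiles are independent and uniform, whatever strategies they use. In a given round, the probability that $\bar q_j>\theta^{\gamma_j}$ for some $j\in[n]$ is $1-\prod_j\theta^{\gamma_j}=1-\theta$. Each round has one winner, so
\[
\sum_{j=1}^n\E\bigl[\bar W_j(\theta^{\gamma_j})\bigr]\le(1-\theta)T .
\]
Subtract \eqref{eq:others} for all $j\ne i$ and set $\theta=r^{1/\gamma_i}$. For every $r\in[0,1]$ we obtain
\[
\E\bigl[\bar W_i(r)\bigr]\le\gamma_i(1-r^{1/\gamma_i})T+62(n-1)\Delta .
\]
Integrating as in \eqref{eq:layers} proves the first claim.

Finally, $y\le\rho_i$ implies $\gamma_i\le\alpha_i$. So every strategy gives agent $i$ at most $V_i(\alpha_i)T+62(n-1)\Delta$. By Corollary~\ref{cor:floor}(b), Rank Pacing gives her at least $V_i(\alpha_i)T-62\Delta$.
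\end{proof}

The upper bound depends on what the deviator spends, and Corollary~\ref{cor:floor}(b) matches it at every spending level. Together they give the following.

\begin{corollary}\label{cor:spend}
Suppose that all other agents run Rank Pacing, and that some strategy gives agent $i$ expected value $U$ at expected payment $P>0$. Then Rank Pacing with budget $P$ gives her expected value at least $U-62n\Delta$ and never pays more than $P$.
\end{corollary}

So for an agent with quasi-linear utility, too, the only decision that matters is how much to spend.

\paragraph{Quality of the equilibrium}
With equal budgets and identical distributions, $nV_i(1/n)$ is the expected maximum of the $n$ values, and the equilibrium has asymptotically optimal welfare. In general it need not be Pareto optimal. However, no allocation rule gives every agent more than $1.283$ times her floor \cite[Proposition~2]{Cso26}.

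The ideal utility of \cite{LBFT25,LFBT25} is the value of an agent's top $\alpha$ fraction of items, $\int_0^1\min\{\alpha,1-F(v)\}\,dv$. The function $s\mapsto\alpha(1-(1-s)^{1/\alpha})$ is concave and increasing, vanishes at $0$, and is at least $(1-1/e)\alpha$ at $s=\alpha$. Hence $V(\alpha)$ is at least a $1-1/e$ fraction of the ideal utility.

\subsection{Distribution of wins over time}

An agent's \emph{discrepancy} in an interval $I$ is the absolute difference between her number of wins in $I$ and $\alpha_i|I|$.

\begin{theorem}\label{thm:time}
Suppose that all agents run Rank Pacing.
\begin{enumerate}
\item[(a)] With probability at least $1-n/T^2$, for all $i$, $I$, and $r$, agent $i$ wins at least $\alpha_i(1-r^{1/\alpha_i})|I|-61\Delta$ rounds of $I$ with rank above $r$. On this event every discrepancy is at most $61(n-1)\Delta$.
\item[(b)] The expected number of rounds whose winner does not maximize $\bar q_i^{\,1/\alpha_i}$ is at most $32\sqrt{n\Delta T}$.
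\item[(c)] For $\tau\le\sqrt T$, consider the first $\lfloor T/\tau\rfloor$ consecutive windows of length $\tau$. Each agent's expected discrepancy, averaged over these windows, is $O(\sqrt{n\tau\log T})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Corollary~\ref{cor:budget}, the hypotheses of Corollary~\ref{cor:floor}(a) hold for agent $i$ with $K=1/\alpha_i-1$. A union bound gives the first claim. Taking $r=0$ bounds each agent's wins from below. Subtracting the other agents' lower bounds from $|I|$ bounds them from above.

(b) Give agent $i$ the score $\bar q_i^{\,1/(2\alpha_i)}$. Its distribution function is $s^{2\alpha_i}$, so the top score has distribution function $s^2$. By Corollary~\ref{cor:floor}(b), summed over agents, the winner's score exceeds $s$ in at least $(1-s^2)T-62n\Delta$ rounds in expectation. Integrating over $s\in[0,1]$ gives
\[
\E\sum_t(\text{top score}-\text{winner's score})\le62n\Delta .
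\]
Given that agent $i$ has the top score $s$, the second score has distribution function $(s'/s)^{2(1-\alpha_i)}$ on $[0,s]$. It is therefore within $\delta$ of $s$ with probability at most $2\delta/s$. Unconditionally, this probability is at most $\int_0^1(2\delta/s)\,2s\,ds=4\delta$. So the top score loses in at most $4\delta T+62n\Delta/\delta$ rounds in expectation. Optimizing $\delta$ gives $2\sqrt{248\,n\Delta T}\le32\sqrt{n\Delta T}$.

(c) Agent $i$ has the top score with probability $\alpha_i$, independently across rounds. Allocating by score would give her expected discrepancy at most $\sqrt\tau/2$ in each window. By (b), the remaining rounds add at most $64\tau\sqrt{n\Delta/T}\le64\sqrt{n\tau\log T}$ per window on average.
\end{proof}

\section{Limits of Learning Equilibria}\label{sec:limits}

We end by ruling out two strengthenings of Theorem~\ref{thm:eq}. Both results hold even for algorithms that see all past bids. The proofs are in Appendix~\ref{app:limits}.

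Say that an algorithm has \emph{no stationary regret} if, whenever the highest competing bids are drawn independently from a fixed distribution, its expected value is within $o(T)$ of that of the best budget-feasible strategy.

\begin{theorem}\label{thm:regret}
Consider two agents with all values equal to $1$ and budgets $0.414\,T$ each. If one of them uses an algorithm with no stationary regret, the other can win $0.5076\,T-o(T)$ rounds in expectation. Hence, for large $T$, no two such algorithms form a $0.007\,T$-equilibrium.
\end{theorem}

The deviator uses a bid distribution whose best response mixes very low and very high bids. This response pays so much for its wins that the deviator can afford most of the items.

Next we let the values within a round be correlated, keeping different rounds independent and identically distributed.

\begin{theorem}\label{thm:corr}
Consider two agents with equal budgets. Their algorithms may depend on $T$, the budgets, and their own marginal value distributions. No pair of such algorithms is an $o(T)$-equilibrium for every joint distribution of values.
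\end{theorem}

In the proof, each agent's value reveals the other's. Either agent can then imitate a symmetric market, where every equilibrium is efficient, and collect two thirds of the gains from trade. They cannot both get that much.

\appendix

\section{Omitted Proof of Section~\ref{sec:def}}\label{app:rank}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
The first claim is R\'enyi's classical observation on sequential ranks. Almost surely the pairs $(v^{(t)},\zeta^{(t)})$ are ordered as the quantiles are, and this order is a uniformly random permutation. The map from permutations to sequences $(j^{(1)},\dots,j^{(T)})\in[1]\times\dots\times[T]$ is a bijection. So the $j^{(t)}$ are independent and uniform on their ranges, and the $q^{(t)}$ are independent and uniform on $(0,1)$.

For the second claim, let $m$ be the number of $s\le t$ with $\bar q^{(s)}\le r$. Almost surely, the conditions $\bar q^{(t)}\le r$, $j^{(t)}\le m$, and $q^{(t)}\le m/t$ are equivalent. The count $m$ depends only on the unordered set of the first $t$ quantiles, so it is independent of $q^{(t)}$. The two indicators therefore differ with probability $\E|m/t-r|\le1/(2\sqrt t)$. These bounds sum to at most $\sqrt T$.
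\end{proof}

\section{Omitted Proofs of Section~\ref{sec:limits}}\label{app:limits}

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
Call the agent with no stationary regret the Learner. Let $\rho=0.414$ and $\ell=0.94/0.9>1$. For now ignore the Optimizer's budget, and let him bid independent copies of a variable $Z\in[0,0.9]$ with
\[
\Pr[Z\le b]=\frac{0.06}{1-b}\qquad\text{for }0\le b<0.9 .
\]
The remaining mass is at $0.9$. The mean of $Z$ is $m=0.9-0.06\log10<0.762$.

The Learner could bid just above $0.9$ in almost $0.46\,T$ rounds and just above $0$ in the rest. So her algorithm must win at least $0.4924\,T-o(T)$ rounds in expectation. Note that $0.4924=0.06+\ell\rho$.

Condition on the past and on the Learner's bid in a round. Let $h$ be her probability of winning, $\pi$ her expected payment, and $y$ the Optimizer's expected payment. We claim that
\begin{equation}\label{eq:slack}
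s:=0.06-h+\ell\pi\ge0,
\qquad
y\le\frac m{0.94}\Bigl(1-h+\frac s{\ell-1}\Bigr).
\end{equation}
Under any tie-breaking rule, $(h,\pi,y)$ is a convex combination of triples of three kinds, so it is enough to check those.
\begin{itemize}
\item The triple $(0,0,m)$ clearly satisfies \eqref{eq:slack}.
\item So does $(1,b,0)$ for $b\ge0.9$, since $\ell b\ge0.94$.
\item The remaining triples have $h=0.06/(1-b)$ for some $b\in[0,0.9]$, with $\pi=hb=h-0.06$ and $y\le m$. Then $s=(\ell-1)(h-0.06)\ge0$, and the bound on $y$ in \eqref{eq:slack} equals $m$.
\end{itemize}

The Learner pays at most $\rho T$ and wins at least $(0.06+\ell\rho)T-o(T)$ rounds in expectation. With $s\ge0$, this implies that $\E\sum_ts^{(t)}=o(T)$ and that her expected payment is $\rho T-o(T)$. By Markov's inequality, both $\sum_ts^{(t)}$ and her unspent budget are $o(T)$ in probability.

Realized wins and payments differ from the sums of their conditional expectations by martingales with increments at most $1$. (A bid above $0.9$ has a deterministic outcome.) Hence, in probability, $\sum_t\pi^{(t)}=\rho T+o(T)$ and $\sum_th^{(t)}=0.4924\,T+o(T)$. By \eqref{eq:slack}, the Optimizer pays at most $0.54\,mT+o(T)$, and $0.54\,m<0.412$.

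Now enforce the Optimizer's budget, by having him bid $0$ once less than $1$ remains. This changes the play with probability $o(1)$, so he wins $0.5076\,T-o(T)$ rounds in expectation. In any profile one of the two agents wins at most $T/2$ rounds in expectation, and she can use this deviation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Suppose that such a pair of algorithms exists. Let $\delta=10^{-3}$. In market $P$, each item has a type $\omega$, distributed as follows.
\[
\begin{array}{c|ccc}
\omega&\mathsf a&\mathsf b&\mathsf c\\\hline
\text{probability}&1/11&5/11&5/11\\
v_1(\omega)&1&0&1-\delta\\
v_2(\omega)&0&\delta&1
\end{array}
\]
Each agent's value reveals $\omega$. The optimal welfare per round is at most $36/66+\delta$.

We define two more markets by splitting the types into cells. Market $P_1$ has cells $\{\mathsf a,\mathsf b\}$ and $\{\mathsf c\}$. Market $P_2$ has cells $\{\mathsf a,\mathsf c\}$ and $\{\mathsf b\}$. In $P_i$, draw $\omega$, and then draw a fresh type $\omega'$ conditioned on lying in the same cell. The other agent $j\ne i$ has value $v_j(\omega)$, and agent $i$ has value $v_j(\omega')$. Both agents can infer the cell. Given the cell, their values are independent and identically distributed.

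\emph{In $P_1$ and $P_2$, each agent can secure half the optimal welfare, up to $o(T)$.}
For a cell $C$ with conditional value distribution $F_C$, let
\[
T_C=\lfloor T\Pr[C]\rfloor,\qquad G_C(k)=\int_0^1\varphi(F_C(v),k)\,dv .
\]
The function $G_C$ is convex and nonincreasing, and $G_C(1)$ is half the expected maximum of the two values in $C$. The agent bids $0$ in a cell where all values are $0$. She divides her budget among the other cells, in amounts $B_C=\nu T_C|G_C'(1)|$ for a common $\nu>0$. She runs a separate copy of Rank Pacing on the first $T_C$ rounds of each such cell, and bids $0$ afterwards. If a cell has too few rounds, complete it for the analysis with fictitious rounds against zero bids. Their expected number is $O(\sqrt T)$.

Condition on the sequence of cells, and let $s_C$ be the opponent's expected spending in $C$. By Corollary~\ref{cor:floor}(b) and convexity, the agent's value is, up to $o(T)$, at least
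\[
\sum_CT_C\,G_C\Bigl(\frac{s_C}{B_C}\Bigr)
\ge\sum_CT_C\,G_C(1)-\frac1\nu\sum_C(s_C-B_C)\ge\sum_CT_C\,G_C(1).
\]
The last step uses that the two budgets are equal. This proves the claim.

The given algorithms form an $o(T)$-equilibrium in $P_1$ and in $P_2$. So in these markets they give each agent at least half the optimal welfare, up to $o(T)$. The welfare is then optimal up to $o(T)$. Distinct values differ by at least $\delta$, so an agent with the strictly lower value wins only $o(T)$ rounds in expectation.

\emph{Deviations in $P$.}
In $P$, agent $i$ knows $\omega$. She can draw $\omega'$ herself and run her algorithm as she would in $P_i$. The other agent has the same marginal distribution in $P$ and $P_i$, so the play is distributed exactly as in $P_i$. All quantities below are expectations per round, up to $o(1)$.

In $P_1$, agent $1$ gets value at least $5/22$. At most $\delta$ of it comes from the cell $\{\mathsf a,\mathsf b\}$, so she wins items of type $\mathsf c$ at rate at least $5/22-\delta$. She also wins when $(\omega,\omega')=(\mathsf a,\mathsf b)$, which has probability $5/66$. In $P$, her deviation therefore gives at least
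\[
(1-\delta)\Bigl(\frac5{22}-\delta\Bigr)+\frac5{66}\ge\frac{20}{66}-2\delta .
\]

In $P_2$, agent $2$ gets value at least $3/11-\delta$, all from the cell $\{\mathsf a,\mathsf c\}$. So she wins items of that cell at rate at least $3/11-\delta$. She loses when $(\omega,\omega')=(\mathsf a,\mathsf c)$, so she wins items of type $\mathsf a$ at rate at most $1/66$. In $P$, her deviation therefore gives at least $17/66-\delta$.

Since the algorithms also form an $o(T)$-equilibrium in $P$, their welfare there is at least $37/66-3\delta$ per round. This exceeds $36/66+\delta$, a contradiction.
\end{proof}

\end{document}
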